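\documentclass{article}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fd}{\mathrm{fd}}

\begin{document}

\title{Supernatural bundles and the toral rank of cohomologically symplectic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the toral rank conjecture for c-symplectic spaces of any dimension when the torus has rank at most $6$, and for tori of any rank when the space has formal dimension at most $22$. The previous limits were rank $4$ and dimension $8$. The proof pairs the minimal Hirsch-Brown model of the action with supernatural bundles. This gives one linear inequality between Betti numbers for every polynomial of degree $r-1$ with positive roots, where $r$ is the rank of the torus.
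\end{abstract}

\section{Introduction}

An action of the torus $T^r$ is called almost free if its isotropy groups are finite. Halperin \cite{Hal} predicted that such an action forces a large amount of rational cohomology. His toral rank conjecture (TRC) reads as follows.

\begin{conj}
If $T^r$ acts almost freely on a finite CW-complex $X$, then
\[\dim H^*(X;\Q)\geq 2^r.\]
\end{conj}

Allday and Puppe \cite{AP85} gave a linear lower bound which settles the case $r\leq 3$, and Amann \cite{Am} improved its slope. Building on Walker's theorem on total Betti numbers of modules \cite{Wa}, Amann and Zoller \cite{AZ} proved the TRC for actions with formal Borel construction. They also proved it for spaces of dimension at most $7$. The corresponding statement for finite free complexes over a polynomial ring holds in characteristic $2$ by work of VandeBogert \cite{VdB}, but Iyengar and Walker \cite{IW} showed that it fails over $\Q$. We are interested in the following class of spaces, which contains all closed symplectic manifolds.

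\begin{defn}
A graded algebra is c-symplectic of formal dimension $2n$ if it is a Poincar\'e duality algebra with top degree $2n$ and contains an element $\omega$ of degree $2$ with $\omega^n\neq 0$. A space is c-symplectic if its rational cohomology is.
\end{defn}

The TRC is known for c-symplectic spaces of Lefschetz type, that is, those for which $\omega^{n-1}$ maps $H^1$ isomorphically to $H^{2n-1}$ (see \cite{LO}, \cite{Al}). Without this hypothesis, the same references give $b_1\geq r$. Zoller \cite{Zo} deduced the bound $4r$ for $n\geq 2$, which covers $r\leq 4$. He also brought Boij-S\"oderberg theory into the subject. By estimating the number of relations needed to kill the classes of degree $1$ in equivariant cohomology, he proved the TRC for c-symplectic spaces of formal dimension at most $8$.

That estimate concerns the first step of a free resolution. The higher steps are harder to use, because the Hirsch-Brown model of an action need not be a resolution. We get around this by working with the vector bundles of Boij-S\"oderberg theory instead of its modules. Write $X_T$ for the Borel construction and $b_j$ for the Betti numbers of $X$.

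\begin{thm}\label{A}
Let $T^r$, $r\geq 1$, act almost freely on a finite CW-complex $X$, and let $g_p$ be the rank of the restriction $H^p(X_T)\to H^p(X)$. Let $Q$ be a real polynomial of degree $r-1$ with $Q(0)>0$ whose roots are all real and positive. Denote by $\nu(a)$ the number of roots smaller than $a$, counted with multiplicity. Then
\[g_p\, Q(0)\;\leq\; \sum_{a=1}^{\infty}|Q(a)|\; b_{p-1+2a-\nu(a)}.\]
\end{thm}

The sum is finite. On a c-symplectic space we can arrange that $g_1\geq r$, and $Q$ can be chosen so that only even Betti numbers occur on the right. The powers of $\omega$ then contribute little to the sum, so further classes have to exist. This leads to the main result.

\begin{thm}\label{B}
Let $M$ be a c-symplectic finite CW-complex of formal dimension $2n$ with an almost free $T^r$-action. Then $\dim H^*(M)\geq 2^r$ in each of the following cases:
\begin{enumerate}
\item[(i)] $r\leq 6$, with $n$ arbitrary;
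\item[(ii)] $2n\leq 22$, with $r$ arbitrary.
\end{enumerate}
\end{thm}

No Lefschetz condition is imposed, and for a symplectic manifold the action need not preserve the symplectic form. We do not prove the TRC for all c-symplectic spaces. Outside the ranges of Theorem \ref{B} we obtain only the weaker lower bounds of Corollary \ref{cheb} and Proposition \ref{even}.

The bundles we use, and the idea of tensoring them with a resolution, are due to Eisenbud and Schreyer \cite{ES}. Their pairing was extended to complexes by Eisenbud and Erman \cite{EE}, and Banks \cite{Ba} has studied Boij-S\"oderberg theory for differential modules. Theorem \ref{A} adapts this pairing to differential graded modules. From \cite{Zo} we take the idea of starting from the classes of degree $1$, and of then applying both Poincar\'e duality and the vanishing of the Euler characteristic.

Section 2 translates the problem into algebra and splits off the part of the torus on which $\omega$ is nondegenerate. Section 3 contains the material on graded modules and sheaves. Theorem \ref{A} is proved in Section 4 and Theorem \ref{B} in Section 5. Throughout, coefficients are rational, spaces are path connected, and $\fd$ denotes the highest degree with nonzero cohomology.

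\section{Equivariant cohomology and c-symplectic spaces}

The reduction carried out below does not stay within finite complexes, so we work with commutative differential graded algebras (cdgas) from the start.

\begin{defn}
A toral pair $(A,\xi)$ of rank $r$ consists of a cdga $A$ with $A^0=\Q$ and $\dim H^*(A)<\infty$, together with cocycles $\xi_1,\ldots,\xi_r\in A^2$. Its total algebra is
\[C=A\otimes\Lambda(y_1,\ldots,y_r),\qquad |y_i|=1,\quad dy_i=\xi_i.\]
The Betti numbers of the pair are $b_j=\dim H^j(C)$, and $g_p$ is the rank of $H^p(A)\to H^p(C)$. The pair is c-symplectic if $H^*(C)$ is.
\end{defn}

Suppose that $T^r$ acts almost freely on a finite CW-complex $X$. By a theorem of Hsiang \cite{Hs}, $H^*(X_T)$ is finite dimensional. Let $A$ be a Sullivan model of $X_T$, and let the $\xi_i$ represent the Chern classes of the principal bundle $ET^r\times X\to X_T$. Then $(A,\xi)$ is a toral pair and $A\to C$ is a model for $X\to X_T$ (see \cite[\S 15]{FHT} or \cite[Section 2]{AZ}). It therefore suffices to prove Theorems \ref{A} and \ref{B} for toral pairs.

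\begin{lem}\label{basic}
Let $(A,\xi)$ be a toral pair of rank $r\geq 1$.
\begin{enumerate}
\item[(i)] $\fd(C)=\fd(A)+r$, and the Euler characteristic of $C$ is $0$.
\item[(ii)] The subcomplex $A\otimes\Lambda^{<r}(y_1,\ldots,y_r)$ has no cohomology in degree $\fd(C)$.
\item[(iii)] $g_1=\dim H^1(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $C$ by word length in the $y_i$. The first page of the spectral sequence is $H^*(A)\otimes\Lambda(y_1,\ldots,y_r)$, which has Euler characteristic $0$. Its part of highest degree is $H^{\fd(A)}(A)\otimes y_1\cdots y_r$. This part supports no differential for degree reasons, and it is not hit because differentials lower the word length. This gives (i), and the same filtration gives (ii). Since $C^0=\Q$, there are no nonzero coboundaries of degree $1$, which implies (iii).
\end{proof}

The next proposition is a form of the splitting arguments in \cite{LO} and \cite{Al}. We include a proof because we need the inequality $r'\leq n'$ as well.

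\begin{prop}\label{split}
Let $(A,\xi)$ be a c-symplectic toral pair of rank $r$ and formal dimension $2n$. There are an integer $s\geq 0$ and a c-symplectic toral pair $(A,\xi')$ of rank $r'=r-2s$ and formal dimension $2n'=2n-2s$, with total algebra $C'$, such that
\[\dim H^*(C)=4^s\dim H^*(C'),\qquad r'\leq n',\qquad \dim H^1(A)\geq r'.\]
\end{prop}

\begin{proof}
Represent the symplectic class by a cocycle $\omega\in C^2$. After a linear change of the $y_i$, and the same change of the $\xi_i$, we can write
\[\omega=\eta+\sum_{j=1}^r y_ja_j+\sum_{i=1}^s y_{2i-1}y_{2i},\qquad \eta\in A^2,\quad a_j\in A^1.\]
The derivations $\partial/\partial y_j$ anticommute with $d$, so the elements $u_j=\partial\omega/\partial y_j$ are cocycles. They are
\[u_{2i-1}=a_{2i-1}+y_{2i},\qquad u_{2i}=a_{2i}-y_{2i-1}\qquad (i\leq s),\]
and $u_j=a_j$ for $j>2s$. Put $\xi'=(\xi_{2s+1},\ldots,\xi_r)$, so that $C'=A\otimes\Lambda(y_{2s+1},\ldots,y_r)$. Then
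\[C=C'\otimes(\Lambda(u_1,\ldots,u_{2s}),0)\]
as cdgas. This proves the dimension formula and shows that $H^*(C')$ is a Poincar\'e duality algebra of formal dimension $2n'$. The cocycle
\[\omega'=\omega-\sum_{i=1}^s u_{2i-1}u_{2i}=\eta'+\sum_{j>2s}y_ja_j,\qquad \eta'=\eta-\sum_{i=1}^s a_{2i-1}a_{2i},\]
lies in $C'$. The class of $\omega^n$ is a multiple of that of $(\omega')^{n'}u_1\cdots u_{2s}$. Hence $(\omega')^{n'}$ is not exact, and $(A,\xi')$ is c-symplectic.

If $r'=0$ we are done. Otherwise Lemma \ref{basic}(ii) shows that $y_{2s+1}\cdots y_r$ has a nonzero coefficient in $(\omega')^{n'}$. This coefficient vanishes if $r'>n'$, and for $r'\leq n'$ it is a multiple of $a_{2s+1}\cdots a_r(\eta')^{n'-r'}$. So $r'\leq n'$, and the cocycles $a_{2s+1},\ldots,a_r$ are linearly independent. As $A^0=\Q$, their classes in $H^1(A)$ are independent too.
\end{proof}

\section{Graded modules}

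Let $R=\Q[x_1,\ldots,x_r]$ with $r\geq 1$ and $|x_i|=2$, and let $\mm=(x_1,\ldots,x_r)$.

\subsection{The minimal Hirsch-Brown model}

Fix a toral pair $(A,\xi)$ of rank $r$ and write $H=H^*(C)$. The following construction is standard; see \cite[Appendix B]{AP93} and \cite[Section 3.1]{Zo}.

\begin{lem}\label{HB}
There is an $R$-linear differential $\delta$ of degree $1$ on $F=R\otimes H$ with $\delta(F)\subset\mm F$. Moreover, there is an isomorphism $H^*(F)\cong H^*(A)$ under which the projection $F\to F/\mm F=H$ induces the natural map $H^*(A)\to H^*(C)$.
\end{lem}

\begin{proof}
Equip $R\otimes C$ with the differential $d+t$, where $t=-\sum x_i\,\partial/\partial y_i$. It sends $y_i$ to $\xi_i-x_i$. Taking the elements $\xi_i-x_i$ as new polynomial generators shows that $A\to R\otimes C$ is a quasi-isomorphism. Its composite with reduction modulo $\mm$ is the inclusion $A\to C$.

Choose a deformation retraction of the complex $C$ onto $H$ and extend it $R$-linearly. The operator $t$ takes values in $\mm\otimes C$, and both $t$ and the homotopy lower the degree in $C$. The series in the homological perturbation lemma are therefore finite on each element. They define $\delta$, together with a homotopy equivalence $R\otimes C\simeq F$ which reduces to the chosen retraction modulo $\mm$.
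\end{proof}

\begin{lem}\label{acyclic}
If some $x_i$ acts bijectively on a graded $R$-module $N$, then $F\otimes_R N$ is acyclic.
\end{lem}

\begin{proof}
For degree reasons, $\delta$ maps $R\otimes H^j$ into $R\otimes H^{<j}$. Consequently the complex $\mathrm{Hom}_R(F,F)$ has a finite filtration whose quotients are finite sums of shifts of $F$. Its cohomology is thus finite dimensional, so the cocycle $x_i^e\cdot\mathrm{id}_F$ is exact for large $e$. On $F\otimes_RN$, multiplication by $x_i^e$ is then both bijective and null-homotopic.
\end{proof}

\subsection{Supernatural bundles}

Let $\PP^{r-1}$ be the projective space over $\Q$ with homogeneous coordinates $x_1,\ldots,x_r$. The following is the construction of \cite{ES}, with a small modification that permits rational and repeated roots.

\begin{lem}\label{bundle}
Let $Q$ and $\nu$ be as in Theorem \ref{A}, and assume that the roots of $Q$ are rational. Then there are a vector bundle $\EE$ on $\PP^{r-1}$ and a constant $\lambda>0$ such that, for all integers $a$ and $i$,
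\[\dim H^i(\PP^{r-1},\EE(-a))=\begin{cases}\lambda\,|Q(a)|&\text{if } i=\nu(a),\\ 0&\text{otherwise.}\end{cases}\]
\end{lem}

\begin{proof}
Write a root $\zeta$ as $z+q/m$ with integers $z$ and $0\leq q<m$. On $\PP^1$ consider
\[E_\zeta=\OO(z-1)^{\oplus (m-q)}\oplus\OO(z)^{\oplus q}.\]
The Euler characteristic of $E_\zeta(-a)$ is $m(\zeta-a)$. If $a\leq\zeta$, all summands have degree at least $-1$, so $H^1$ vanishes. If $a>\zeta$, all summands have negative degree, so $H^0$ vanishes.

Multiplication of $r-1$ linear binary forms defines a finite flat map $\pi\colon(\PP^1)^{r-1}\to\PP^{r-1}$ with $\pi^*\OO(1)=\OO(1,\ldots,1)$. Let $\EE$ be the direct image under $\pi$ of the external tensor product of the $E_\zeta$, taken over all roots with multiplicity. The claim follows from the projection formula and the K\"unneth formula.
\end{proof}

\section{Proof of Theorem \ref{A}}

The idea is to multiply a cocycle of $F$ by all global sections of $\EE$. The resulting classes lie in an acyclic complex and so have to be killed. Only the negative twists of $\EE$ are available to kill them, and the size of their cohomology is given by $|Q|$.

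\begin{proof}[Proof of Theorem \ref{A}]
We argue for a toral pair. A small perturbation of the irrational roots of $Q$ does not change $\nu$ on the integers. By continuity we may therefore assume that all roots are rational. Choose $\EE$ and $\lambda$ as in Lemma \ref{bundle}.

For $t\in\mathbb{Z}$, let $\Gamma_t$ be the \v{C}ech complex of $\EE(t)$ for the cover by the open sets $\{x_j\neq0\}$. Place $\Gamma_t^i$ in degree $i+2t$. Then $\Gamma=\bigoplus_t\Gamma_t$ is a differential graded $R$-module, and we set
\[K=F\otimes_R\Gamma .\]
Each $\Gamma^i=\bigoplus_t\Gamma^i_t$ is a direct sum of modules on which one of the $x_j$ is bijective. The filtration of $K$ by the \v{C}ech degree $i$ is finite, so $K$ is acyclic by Lemma \ref{acyclic}.

As a vector space, $K=H\otimes\Gamma$. Since $\delta(F)\subset\mm F$, the subspaces $K_{t}=\bigoplus_{t'\geq t}H\otimes\Gamma_{t'}$ are subcomplexes, and $K_t/K_{t+1}=H\otimes\Gamma_t$ carries only the \v{C}ech differential. Lemma \ref{bundle} gives
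\begin{equation}\label{layer}
\dim H^q(K_{-a}/K_{-a+1})=\lambda\,|Q(a)|\;b_{q+2a-\nu(a)}.
\end{equation}

By Lemma \ref{HB} there is a $g_p$-dimensional space $Z\subset F^p$ of cocycles which injects into $H^p$ modulo $\mm$. The space $Z\otimes H^0(\PP^{r-1},\EE)$ consists of cocycles of degree $p$ in $K_0$, and it injects into $H^p(K_0/K_1)$. Since $\nu(0)=0$, we obtain
\[\dim H^p(K_0)\geq \lambda\, g_p\,Q(0).\]
As $K$ is acyclic, $H^p(K_0)\cong H^{p-1}(K/K_0)$. The complex $K/K_0$ is the increasing union of the $K_{-a}/K_0$ for $a\geq1$. By \eqref{layer},
\[\dim H^{p-1}(K/K_0)\leq \lambda\sum_{a\geq1}|Q(a)|\;b_{p-1+2a-\nu(a)}.\]
Dividing by $\lambda$ finishes the proof.
\end{proof}

\begin{ex}
Let $X$ be the principal $T^3$-bundle over $T^3$ whose Chern classes form a basis of $H^2(T^3)$. This nilmanifold has Betti numbers $1,3,8,12,8,3,1$, and $g_1=3$. For $p=1$ and $Q=(2-t)(3-t)$, Theorem \ref{A} states that $18\leq 2b_2+2b_6$. Here equality holds.
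\end{ex}

From now on we take $p=1$. Since $\nu(a)\leq r-1$, only the integers
\begin{equation}\label{range}
1\leq a\leq \left\lfloor\frac{\fd(X)+r-1}{2}\right\rfloor
\end{equation}
contribute to the sum. To indicate the size of the resulting bounds, we record a closed formula. Let $C_m$ denote the Chebyshev polynomial with $C_m(\cos\theta)=\cos m\theta$.

\begin{cor}\label{cheb}
Let $T^r$, $r\geq2$, act almost freely on a finite CW-complex $X$. Put $k=\dim H^1(X_T)$, and let $L$ be the right hand side of \eqref{range}. If $k\geq1$, then
\[\dim H^*(X)\;\geq\; 1+k+k\,C_{r-1}\!\left(\frac{L+1}{L-1}\right)\;\geq\;\frac k2\,\exp\left(\frac{2(r-1)}{\sqrt L}\right).\]
\end{cor}

\begin{proof}
By Lemma \ref{basic} we have $g_1=k$ and $L\geq r$. Hence the real polynomials $P$ of degree less than $r$ with $|P(a)|\leq1$ for $a=1,\ldots,L$ form a compact set. Choose $Q$ in this set with $Q(0)$ maximal.

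We claim that $Q$ takes the values $\pm1$ alternately at $r$ of the points $1,\ldots,L$. If not, some polynomial $P$ of degree at most $r-2$ has the same sign as $Q$ at each of these points where $|Q|=1$. For small $\varepsilon>0$, the polynomial $Q-\varepsilon tP$ then has the same value at $0$ and absolute value less than $1$ on $\{1,\ldots,L\}$. Rescaling it contradicts maximality.

So $Q$ has $r-1$ real roots greater than $1$, and any two of them are strictly separated by an integer. It follows that $2a-\nu(a)$ is strictly increasing in $a$ and equals $2$ for $a=1$. Theorem \ref{A} now gives $\sum_{j\geq2}b_j\geq kQ(0)$. Comparing $Q$ with $C_{r-1}\big((L+1-2t)/(L-1)\big)$ proves the first inequality. The second follows from
\[C_{m}\!\left(\frac{L+1}{L-1}\right)\geq\frac12\left(\frac{\sqrt L+1}{\sqrt L-1}\right)^{m}.\qedhere\]
\end{proof}

For example, if $\fd(X)=20$ and $r=k=b_1=8$, the corollary gives $\dim H^*(X)\geq225$. The general estimate of \cite{Zo} in terms of $b_1$ gives $29$.

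\section{Lower bounds for c-symplectic spaces}

Corollary \ref{cheb} does not see where in the cohomology the classes lie. For c-symplectic spaces we do better with polynomials that single out the even degrees and put most of their weight on one half of them.

Let $Q$ be as in Theorem \ref{A}, and suppose that $Q(a)\geq0$ for $a=1,\ldots,L$. Then $\nu(a)$ is even whenever $Q(a)\neq0$ and $a$ lies in this range. Define
\[w_i=\sum_{\substack{1\leq a\leq L\\ 2a-\nu(a)=2i}}Q(a),\qquad S=\sum_i w_i=Q(1)+\ldots+Q(L).\]

\begin{prop}\label{even}
Let $(A,\xi)$ be a c-symplectic toral pair of rank $r\geq1$ and formal dimension $2n$ with $\dim H^1(A)\geq r$. Let $Q$ be as above, with $L\geq n+\lfloor (r-1)/2\rfloor$. If $W>0$ satisfies $w_i+w_{n-i}\leq W$ for all $0<i<n$, then
\[\frac12\dim H^*(C)\;\geq\; n+1+\frac{2\,(rQ(0)-S)}{W}.\]
\end{prop}

\begin{proof}
The Euler characteristic vanishes, so the left hand side equals $e=b_0+b_2+\ldots+b_{2n}$. By Lemma \ref{basic}(iii), Theorem \ref{A} and \eqref{range},
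\[rQ(0)\leq\sum_i w_i\,b_{2i}.\]
We have $b_{2i}\leq 1$ unless $0<i<n$. For $0<i<n$, the class $\omega^i$ is nonzero, so $b_{2i}\geq1$, and Poincar\'e duality gives $b_{2i}=b_{2(n-i)}$. Therefore
\[rQ(0)-S\;\leq\;\sum_{0<i<n}w_i\,(b_{2i}-1)\;=\;\sum_{0<i<n}\frac{w_i+w_{n-i}}{2}\,(b_{2i}-1)\;\leq\;\frac W2\,(e-n-1).\qedhere\]
\end{proof}

It remains to choose the polynomials. We specify $Q$ by its roots, a root $u/v$ in lowest terms contributing the factor $u-vt$. Each row of the following table treats one rank $r$ and a range $n_0\leq n\leq n_1$, with $L=n_1+\lfloor(r-1)/2\rfloor$. The last column is
\[B=n_0+1+\frac{2\,(rQ(0)-S)}{W},\]
rounded down to one decimal place.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|l|r|r|r|r}
$r$&$n$&roots of $Q$&$Q(0)$&$S$&$W$&$B$\\\hline
5&5--7&$2,3,7,8$&336&252&168&23.0\\
5&8--14&$4,5,12,13$&3120&5856&3168&15.1\\\hline
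6&6--10&$2,3,8,9,12$&5184&3344&1736&38.9\\
6&11--14&$4,5,11,12,16$&42240&36096&21120&32.5\\
6&15--19&$5,6,15,16,21$&151200&192528&90600&31.7\\
6&20--30&$8,9,22,23,32$&1165824&2553408&854952&31.3\\\hline
7&7--10&$2,2,7,8,12,13$&34944&20592&7848&65.0\\
7&11&$2,2,7,8,12,13$&34944&32688&5760&85.5\\\hline
8&8--10&$\frac43,2,6,6,11,11,13$&453024&170976&53184&138.8\\
8&11&$\frac32,2,6,7,12,12,14$&508032&226512&64512&130.9\\\hline
9&9--10&$\frac43,2,5,6,10,11,13,14$&4804800&932880&334560&262.9\\
9&11&$\frac43,2,5,6,10,11,13,14$&4804800&2851680&280800&299.6\\\hline
10&10&$\frac65,2,4,5,8,9,12,13,14$&37739520&3613896&1201392&633.2\\
10&11&$\frac65,2,\frac92,5,9,10,13,14,15$&132678000&18384912&5034960&531.7\\\hline
11&11&$\frac{10}9,2,4,5,8,9,12,13,14,15$&943488000&382260672&16144128&1250.3
\end{tabular}
\end{center}

\begin{lem}\label{check}
In each row, $Q$ and $W$ satisfy the hypotheses of Proposition \ref{even} for all $n_0\leq n\leq n_1$, and $B>2^{r-1}-1$.
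\end{lem}

\begin{proof}
The roots come in consecutive pairs, each contained in an interval $[m,m+1]$ with $m\in\mathbb{Z}$. For even $r$ there is one further root, which equals $L$. Hence $Q\geq0$ on $\{1,\ldots,L\}$. In all rows, each nonzero $w_i$ is a single value of $Q$. The entries $Q(0)$ and $S$ are obtained by evaluating the products, and $B>2^{r-1}-1$ can be read off. It remains to check $W$.

For $r\leq6$, no weight exceeds $w_1=Q(1)$. One of $i$ and $n-i$ is at least $n_0/2$, so we may take $W=w_1+\max_{i\geq n_0/2}w_i$. In the six rows, in order, the two summands are
\[\begin{array}{c|rrrrrr}
w_1&84&1584&1232&19800&84000&802032\\\hline
\max_{i\geq n_0/2}w_i&84&1584&504&1320&6600&52920
\end{array}\]
For $r\geq7$ we list all weights. The polynomials for $r=7$ and $r=9$ serve two rows each, and their weight $w_{11}$ occurs only in the row with $n=11$.

\begin{center}\footnotesize
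\begin{tabular}{c|rrrrrrr}
&$r=7$&$r=8$&$r=8$&$r=9$&$r=10$&$r=10$&$r=11$\\
&&$n\leq10$&$n=11$&&$n=10$&$n=11$&\\\hline
$w_1$&5544&30000&47190&280800&1153152&4402944&16144128\\
$w_2$&1800&28800&32076&184800&534600&2993760&12117600\\
$w_3$&3456&28224&38400&120960&0&831600&0\\
$w_4$&3024&9504&18522&0&387072&1741824&6386688\\
$w_5$&1344&8160&0&85680&365400&2923200&5342400\\
$w_6$&0&21600&14976&129600&0&1799280&0\\
$w_7$&1176&23184&28350&77280&506880&0&4608000\\
$w_8$&2304&9984&26112&0&666792&1651104&4844448\\
$w_9$&1944&11520&10260&53760&0&2041200&0\\
$w_{10}$&0&0&10626&0&0&0&0\\
$w_{11}$&12096&0&0&1918800&0&0&332817408
\end{tabular}
\end{center}

In each of these rows, the stated $W$ is the maximum of $w_i+w_{n-i}$ over $n_0\leq n\leq n_1$ and $0<i<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the toral pair of the action. The reduction in Proposition \ref{split} divides both $\dim H^*(C)$ and $2^r$ by $4^s$, and it increases neither $r$ nor $n$. We may thus assume that $r\leq n$ and $\dim H^1(A)\geq r$. In particular $b_1\geq r$.

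The cases $r\leq1$ are clear. For $r\geq2$ the Euler characteristic vanishes and $n\geq 2$. If $2\leq r\leq4$, it follows as in \cite{Zo} that
\[\dim H^*(C)\geq2(b_1+b_{2n-1})\geq4r\geq2^r.\]
If $n\geq2^{r-1}-1$, the powers of $\omega$ give $\dim H^*(C)\geq2(n+1)\geq2^r$.

In case (i), this leaves $r=5$ with $5\leq n\leq14$ and $r=6$ with $6\leq n\leq30$. In case (ii), the only further possibilities are $7\leq r\leq n\leq11$. All of these pairs $(r,n)$ appear in the first table. By Proposition \ref{even} and Lemma \ref{check}, the integer $\frac12\dim H^*(C)$ is at least $B$, and hence at least $2^{r-1}$.
\end{proof}

\begin{rem}
The proof uses the hypotheses of Theorem \ref{B} only after the reduction. The number $2s$ in Proposition \ref{split} is the rank of the pullback of $\omega$ to $T^r$ along an orbit map. So the TRC holds for every almost free action on a c-symplectic finite CW-complex with $r-2s\leq6$ or $n-s\leq11$.
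\end{rem}

\begin{thebibliography}{VdB26}

\bibitem[All05]{Al} C.~Allday, contribution to \emph{Transformation Groups: Symplectic Torus Actions and Toric Manifolds} (G.~Mukherjee, ed.), Hindustan Book Agency, 2005.

\bibitem[AP86]{AP85} C.~Allday and V.~Puppe, \emph{Bounds on the torus rank}, Transformation Groups (Pozna\'n 1985), Lecture Notes in Math. 1217, Springer, 1986.

\bibitem[AP93]{AP93} C.~Allday and V.~Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge University Press, 1993.

\bibitem[Ama12]{Am} M.~Amann, \emph{Cohomological consequences of (almost) free torus actions}, preprint, 2012.

\bibitem[AZ19]{AZ} M.~Amann and L.~Zoller, \emph{The Toral Rank Conjecture and variants of equivariant formality}, arXiv:1910.04746.

\bibitem[Ban22]{Ba} M.~Banks, \emph{Boij-S\"oderberg conjectures for differential modules}, preprint, 2022.

\bibitem[EE17]{EE} D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij-S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. 19 (2017).

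\bibitem[ES09]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FHT01]{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[Hal85]{Hal} S.~Halperin, \emph{Rational homotopy and torus actions}, Aspects of Topology, London Math. Soc. Lecture Note Ser. 93 (1985), 293--306.

\bibitem[Hsi75]{Hs} W.-Y.~Hsiang, \emph{Cohomology Theory of Topological Transformation Groups}, Springer, 1975.

\bibitem[IW18]{IW} S.~B.~Iyengar and M.~E.~Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. 221 (2018).

\bibitem[LO95]{LO} G.~Lupton and J.~Oprea, \emph{Cohomologically symplectic spaces: toral actions and the Gottlieb group}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[VdB26]{VdB} K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

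\bibitem[Wal17]{Wa} M.~E.~Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017).

\bibitem[Zol17]{Zo} L.~Zoller, \emph{New bounds on the toral rank with application to cohomologically symplectic spaces}, arXiv:1711.02901.

\end{thebibliography}

\end{document}
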